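# Semistable exterior 3-forms and Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exterior 3-form, viewed as a superpotential, defines a quadratic algebra. We prove, in every dimension, that a semistable 3-form defines a 3-Calabi–Yau algebra if and only if it is not a direct sum. In particular the Cartan 3-form of every simple Lie algebra defines a Koszul 3-Calabi–Yau domain, which answers a question of Dubois-Violette and Torrecillas. Without semistability, the Calabi–Yau property is algorithmically undecidable, already in dimension 144.

## 1. Introduction

Let $V\neq0$ be a complex vector space with basis $e_1,\dots,e_n$ and dual basis $x_1,\dots,x_n$. For $\alpha\in\Lambda^3V^*$ put $\alpha_{ijk}=\alpha(e_i,e_j,e_k)$ and
$$A_\alpha=\mathbb C\langle x_1,\dots,x_n\rangle\Big/\Big(\sum_{j,k}\alpha_{ijk}x_jx_k:\ 1\le i\le n\Big).$$
The relations are sums of commutators, so $A_\alpha$ is the enveloping algebra of a graded Lie algebra $L_\alpha$. In particular it is a domain. We call $\alpha$ *Calabi–Yau* if $A_\alpha$ is 3-Calabi–Yau in the sense of Ginzburg [Gi]. Determining which homogeneous potentials are Calabi–Yau is a well-known open problem; see [BS].

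Write $u\times v=\alpha(u,v,\cdot)\in V^*$. This product defines a graded-commutative Poincaré duality algebra $H_\alpha=\mathbb C\oplus V\oplus V^*\oplus\mathbb C$. Over $\mathbb Q$, these algebras are exactly the cohomology rings of closed connected oriented 3-manifolds [Su].

### Previous results

A form is *3-regular* if the identity $\alpha(Mu,v,w)=\alpha(u,Nv,w)$, with $M,N\in\operatorname{End}V$, forces $M=N$ to be scalar. Dubois-Violette [DV1] introduced this necessary condition for general potentials and conjectured that it implies Artin–Schelter regularity. He later found a counterexample, which is not skew-symmetric [DV2]. For exterior forms the following was known.

* Dubois-Violette and Torrecillas [DT] proved that 3-regular forms are Calabi–Yau for $n\le7$, using the classification of orbits.
* Roos [Ro] computed all cases with $n\le 8$ and a tabulated list with $n=9$. One of his forms with $n=8$ is 3-regular but not Calabi–Yau. For $n=12$ he found algebras $H_\alpha$ with transcendental Poincaré series.
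* In arbitrary dimension, Ore extensions give Calabi–Yau algebras: see Smith [Sm], Berger–Solotar [BS] (which includes the examples of Suárez-Álvarez), and He–Van Oystaeyen–Zhang [HVZ]. This covers the exterior forms for which some 2-form $\alpha(v,\cdot,\cdot)$ has rank $n-1$. That condition forces $n$ to be odd.

The paper [DT] ends with the question of whether the Cartan form $\kappa(u,[v,w])$ of a simple Lie algebra is Calabi–Yau, where $\kappa$ is the Killing form. It treats $\mathfrak{sl}_2$, and $\mathfrak{sl}_3$ by computer. The rank condition above fails for every simple Lie algebra other than $\mathfrak{sl}_2$.

### New results

A form $\alpha$ is *decomposable* if $V=V_1\oplus V_2$ with $V_1,V_2\ne0$ and $\alpha(V_1,V_2,V)=0$. It is *semistable* if the closure of its $SL(V)$-orbit does not contain $0$, and *unstable* otherwise. A *compressing flag* is a chain $W_1\subseteq W_2\subseteq W_3\subseteq V$ with
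$$\alpha(W_1,W_2,W_2)=0,\qquad \alpha(W_1,W_1,W_3)=0,\qquad \dim W_1>\operatorname{codim}W_2+\operatorname{codim}W_3 .$$

**Theorem A.** *Every exterior 3-form is Calabi–Yau, or is decomposable, or has a compressing flag. A form with a compressing flag is unstable.*

**Theorem B.** *Let $\alpha$ be semistable, or more generally have no compressing flag. The following are equivalent:*

(a) *$\alpha$ is Calabi–Yau;*

(b) *$\alpha$ is 3-regular;*

(c) *$\alpha$ is indecomposable;*

(d) *$H_\alpha$ is Koszul;*

(e) *$H_\alpha$ is quadratic.*

*Whether or not these hold, $A_\alpha$ is a free product of $s\ge1$ three-dimensional Calabi–Yau algebras. It is Koszul of global dimension 3, with Hilbert series $(1-nt+nt^2-st^3)^{-1}$.*

So Dubois-Violette's conjecture holds for all semistable exterior 3-forms.

**Theorem C.** *Let $V$ be an irreducible representation of a connected reductive group. Every nonzero invariant $\alpha\in\Lambda^3V^*$ is Calabi–Yau. In particular, the Cartan form of every complex simple Lie algebra defines a Koszul 3-Calabi–Yau domain.*

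No effective criterion can cover the unstable forms as well.

**Theorem D.** *There is no algorithm that decides whether a 3-form on $\mathbb C^{144}$ with integer coefficients is Calabi–Yau. The Calabi–Yau forms are not a constructible subset of $\Lambda^3(\mathbb C^{144})^*$.*

### Method

Every 3-form turns out to have "Cartan subspaces" $\mathfrak h$, which act on $V/\mathfrak h$ by commuting operators. Degenerating $\alpha$ along $\mathfrak h$ gives a linear-algebra condition that implies the Calabi–Yau property (§3). If this condition fails everywhere, differentiating the failure produces either a compressing flag or a direct sum decomposition (§4).

The split forms used below are the trivial extensions that Roos [Ro] used to construct pathological examples. Lemma 3.1 is the classical observation behind Flanders' theorem on matrix spaces of bounded rank [Fl]. Undecidability results for finitely presented graded algebras go back to Anick [An].

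## 2. Homological lemmas

Let $\omega_1,\dots,\omega_r$ be skew-symmetric $m\times m$ matrices, and let $x$ be the column of generators $x_1,\dots,x_m$. Let $\mathfrak b$ be the Lie algebra with these generators and with relations
$$x^t\omega_ax=\sum_{j<k}(\omega_a)_{jk}[x_j,x_k].$$
Put $B=U(\mathfrak b)$. The presentation gives the standard exact sequence of right $B$-modules
$$B^r\xrightarrow{\ \Phi\ }B^m\xrightarrow{\ x^t\ }B\to\mathbb C\to0,\qquad \Phi(b)=\sum_a\omega_a\,x\,b_a. \tag{1}$$

A *cocycle* is a linear map $D:\mathfrak b\to B$ with $D[y,z]=yD(z)-zD(y)$. It is *inner* if $D(y)=yb$ for some fixed $b\in B$. Through $c_j=D(x_j)$, cocycles correspond to columns $c\in B^m$ with
$$x^t\omega_ac=0\quad\text{for all }a, \tag{2}$$
and inner cocycles correspond to the columns $xb$. By analogy with groups, call $\mathfrak b$ *one-ended* if every cocycle is inner, that is, if $\operatorname{Ext}^1_B(\mathbb C,B)=0$.

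By the Poincaré–Birkhoff–Witt theorem, an enveloping algebra is a free module over the enveloping algebra of any subalgebra. Hence:

**(R)** If $L'\subseteq L$ is a finitely generated one-ended subalgebra, every cocycle of $L$ differs by an inner cocycle from one that vanishes on $L'$.

**Lemma 2.1.** *A form $\alpha$ is Calabi–Yau if and only if $L_\alpha$ is one-ended. In that case $A_\alpha$ is Koszul of global dimension 3, with Hilbert series $(1-nt+nt^2-t^3)^{-1}$.*

*Proof.* Put $A=A_\alpha$ and $\Delta_{ik}=\sum_j\alpha_{ijk}x_j$. The entries of both $\Delta x$ and $x^t\Delta$ are the defining relations. So we have a complex
$$0\to A\xrightarrow{\ x\ }A^n\xrightarrow{\ \Delta\ }A^n\xrightarrow{\ x^t\ }A\to\mathbb C\to0. \tag{3}$$
By (1), and because $A$ is a domain, it is exact except possibly at the first $A^n$. By (2), it is exact there precisely when $L_\alpha$ is one-ended.

If (3) is exact, it is a minimal linear resolution, so $A$ is Koszul with the stated dimension and Hilbert series. A Koszul algebra defined by a cubic potential and having this Hilbert series is 3-Calabi–Yau [BS, Theorem 1.1]. Conversely, a connected graded 3-Calabi–Yau algebra is Artin–Schelter Gorenstein of global dimension 3 (see [BS, §1]). In particular $\operatorname{Ext}^1_A(\mathbb C,A)=0$. ∎

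**Lemma 2.2.** *Suppose that $\alpha_0$ is Calabi–Yau and that $\alpha_0+t\mu$ is $GL(V)$-equivalent to $\alpha$ for every $t\ne0$. Then $\alpha$ is Calabi–Yau.*

*Proof.* Let $A(t)$ be the algebra of $\alpha_0+t\mu$. Suppose inductively that $\dim A_j(t)$ is independent of $t$ for $j\le d$. Then the piece
$$0\to A_{d-2}(t)\to A_{d-1}(t)^n\to A_d(t)^n$$
of (3) is a complex of vector bundles on the affine line. It is exact at $t=0$, hence for small $t$, hence for all $t$. The cokernel of its last map is $A_{d+1}(t)$, whose dimension is therefore constant. By induction, (3) is exact for all $t$. ∎

Now view the $\omega_a$ as 2-forms in $x_1,\dots,x_m$, where $m\geq1$. With new variables $y_1,\dots,y_r$, define the *split form*
$$\alpha_0=\sum_a y_a\wedge\omega_a .$$

**Lemma 2.3.** *Suppose that $\mathfrak b$ is one-ended. Then $\alpha_0$ is Calabi–Yau if and only if the map $\Phi$ in (1) is injective.*

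*Proof.* The relations of $L_{\alpha_0}$ are those of $\mathfrak b$, together with
$$\sum_{a,k}(\omega_a)_{jk}[x_k,y_a]=0\qquad(1\le j\le m).$$
Setting $y_a=0$ shows that $\mathfrak b$ is a retract of $L_{\alpha_0}$, hence a subalgebra. By (R), every cocycle is equivalent to one vanishing on $\mathfrak b$. Such a cocycle is inner only if it is zero, because $A_{\alpha_0}$ is a domain.

The cocycles vanishing on $\mathfrak b$ are the solutions in $A_{\alpha_0}$ of $\sum_a\omega_a\,x\,D(y_a)=0$. Since $A_{\alpha_0}$ is a free left $B$-module, a nonzero solution exists exactly when $\ker\Phi\ne0$. Now apply Lemma 2.1. ∎

**Lemma 2.4.** *Let $\Psi(x)$ be a matrix of linear forms in $x_1,\dots,x_m$. If the complex matrix $\Psi(u)$ is injective for some $u\in\mathbb C^m$, then $\Psi(x)$ is injective on columns with entries in $B$.*

*Proof.* Some maximal minor of $\Psi$ is a nonzero commutative polynomial. So $\Psi(x)$ is injective over the commutative domain $\operatorname{gr}B=\operatorname{Sym}(\mathfrak b)$, where $B$ has the Poincaré–Birkhoff–Witt filtration. Apply this to the leading term of a nonzero column. ∎

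## 3. Cartan subspaces

In §§3–4 we assume $\alpha\ne0$. Put $K_v=\{u\in V:v\times u=0\}$ and $\operatorname{rk}v=\operatorname{codim}K_v$. A dot denotes the derivative along a holomorphic curve.

**Lemma 3.1.** *If $v(t)$ has constant rank, then $\alpha(\dot v,K_v,K_v)=0$.*

*Proof.* Let $a,b\in K_{v(0)}$. The spaces $K_{v(t)}$ form a vector bundle, so $a$ extends to a section $a(t)$. Differentiating $\alpha(v(t),a(t),b)=0$ at $t=0$ gives $\alpha(\dot v,a,b)+\alpha(v,\dot a,b)=0$. The second term vanishes because $b\in K_v$. ∎

Let $V^{\rm reg}$ be the Zariski open set of vectors of maximal rank. For $\chi\in V^{\rm reg}$ put
$$\mathfrak h=\mathfrak h_\chi=K_\chi,\qquad \mathfrak m=V/\mathfrak h .$$
We call $\mathfrak h$ a *Cartan subspace*. It contains $\chi$, and $\omega_\chi=\alpha(\chi,\cdot,\cdot)$ is a symplectic form on $\mathfrak m\neq 0$. The spaces $\mathfrak h$ and $\mathfrak m$ form algebraic vector bundles on $V^{\rm reg}$. We use the same letter for a vector of $V$ and its class in $\mathfrak m$.

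**Lemma 3.2.** *Let $\chi\in V^{\rm reg}$.*

1. *We have $\alpha(\mathfrak h,\mathfrak h,V)=0$. For each $h\in\mathfrak h$ there is a unique $T_h\in\operatorname{End}\mathfrak m$ with $h\times u=\chi\times T_hu$ for all $u$. It is linear in $h$ and self-adjoint for $\omega_\chi$, and $T_\chi=1$.*
2. *If $h(t)\in\mathfrak h_{\chi(t)}$, then $\dot h=T_h\dot\chi$ in $\mathfrak m$.*
3. *The operators $T_h$ commute.*

*Proof.* (1) Apply Lemma 3.1 to $\chi+tu$, with $u$ arbitrary, to get $\alpha(V,\mathfrak h,\mathfrak h)=0$. Hence $\omega_h=\alpha(h,\cdot,\cdot)$ descends to $\mathfrak m$. Define $T_h$ by $\omega_h(u,u')=\omega_\chi(T_hu,u')$. It is self-adjoint because both forms are skew-symmetric.

(2) Differentiating $\chi\times h=0$ gives $\chi\times\dot h=h\times\dot\chi=\chi\times T_h\dot\chi$.

(3) Extend $h,h'\in\mathfrak h$ to sections along $\chi+tu$. Differentiating $h\times h'=0$ and using (2) gives
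$$0=h\times\dot h'-h'\times\dot h=\chi\times(T_hT_{h'}-T_{h'}T_h)u .\qquad∎$$

For the Cartan form of a simple Lie algebra and a regular semisimple $\chi$, the space $\mathfrak h$ is a Cartan subalgebra, and $T_h$ acts on the root space of $\beta$ by $\beta(h)/\beta(\chi)$. In general the $T_h$ need not be diagonalizable.

For $u\in\mathfrak m$ put
$$\mathfrak hu=\{T_hu:h\in\mathfrak h\},\qquad Z(\chi,u)=\{v\in\mathfrak h:\ T_v(\mathfrak hu)\subseteq\mathfrak hu\}.$$
The space $Z(\chi,u)$ always contains $\chi$.

**Proposition 3.3.** *If $Z(\chi,u)=\mathbb C\chi$ for some $\chi\in V^{\rm reg}$ and some nonzero $u\in\mathfrak m$, then $\alpha$ is Calabi–Yau.*

*Proof.* Identify $\mathfrak m$ with a complement of $\mathfrak h$. By Lemma 3.2(1),
$$\alpha=\alpha_0+\mu,\qquad \alpha_0\in\mathfrak h^*\otimes\Lambda^2\mathfrak m^*,\quad \mu\in\Lambda^3\mathfrak m^* .$$
Scaling $\mathfrak h$ by $t^{-2}$ and $\mathfrak m$ by $t$ turns $\alpha$ into $\alpha_0+t^3\mu$. By Lemma 2.2 it suffices to treat $\alpha_0$.

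Choose a basis $h_1=\chi,h_2,\dots,h_r$ of $\mathfrak h$ and coordinates $x_1,\dots,x_m$ on $\mathfrak m$. Put $T_a=T_{h_a}$. Then $\alpha_0$ is the split form with matrices $\omega_a=\omega_1T_a$, and $\omega_1$ is invertible. In (1) we have
$$\Phi=\omega_1\Theta,\qquad \Theta(b)=\sum_aT_a\,x\,b_a .$$
We check the two conditions in Lemma 2.3.

*The map $\Phi$ is injective.* If $T_hu=0$, then $T_h(\mathfrak hu)=0$ by commutativity. So $h\in Z(\chi,u)=\mathbb C\chi$, and $h=0$ because $u\ne0$. Thus $h\mapsto T_hu$ is injective. Lemma 2.4 shows that $\Theta$ is injective.

*The Lie algebra $\mathfrak b$ is one-ended.* Let $c\in B^m$ be a cocycle. By (2), $x^t\omega_1T_ac=0$. Exactness of (1) gives
$$T_ac\in\operatorname{im}\Theta\quad\text{for all }a.$$
In particular $c=\Theta(b)$ for some $b$. After subtracting the inner cocycle $xb_1$, we may assume $b_1=0$. There are then $b^{(1)},\dots,b^{(r)}\in B^r$ with
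$$T_a\Theta(b)-\Theta(b^{(a)})=0\qquad(1\le a\le r).$$
This is a linear system in $b_2,\dots,b_r$ and the entries of the $b^{(a)}$. Its coefficients are linear forms in $x$. Substituting $x=u$ gives the complex linear system
$$T_aT_vu=T_{v_a}u\quad(1\le a\le r),\qquad v\in\operatorname{span}(h_2,\dots,h_r),\quad v_a\in\mathfrak h .$$
By commutativity, any solution has $v\in Z(\chi,u)$. Hence $v=0$, and then every $v_a=0$. Lemma 2.4 now gives $b=0$, so $c=0$. ∎

## 4. When the criterion fails

Call a pair $(\chi,u)\in V^{\rm reg}\times V$ *bad* if $T_v^2u=0$ for some nonzero $v\in\mathfrak h_\chi$, and *good* otherwise. The bad pairs form a Zariski closed set, since they are the image of a closed subset of the projective bundle with fibres $\mathbb P(\mathfrak h_\chi)$.

**Proposition 4.1.** *If every pair is bad, then $\alpha$ has a compressing flag.*

*Proof.* **Step 1: a dimension count.** The variety
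$$\{(\chi,u,v):\ \chi\in V^{\rm reg},\ u\in V,\ 0\ne v\in\mathfrak h_\chi,\ T_v^2u=0\}$$
maps onto $V^{\rm reg}\times V$. Choose an irreducible component $Y$ that dominates $V\times V$, with its reduced structure. It is stable under scaling of $v$, so $\dim Y\ge2n+1$.

By generic smoothness, we may replace $Y$ by a dense open subset so that:

* $Y$ is smooth, and its image $X$ under $(\chi,u,v)\mapsto v$ is a smooth locally closed subvariety of $V$;
* both $Y\to X$ and $Y\to V\times V$ are submersions;
* $\rho=\operatorname{rk}T_v=\operatorname{rk}v$ and $\sigma=\operatorname{rk}T_v^2$ are constant on $Y$.

For fixed $v$, the vector $\chi$ lies in $K_v$, which has dimension $n-\rho$. For fixed $v$ and $\chi$, the vector $u$ lies in a subspace of dimension $n-\sigma$. So $2n+1\le\dim X+(n-\rho)+(n-\sigma)$, that is,
$$\dim X\ge\rho+\sigma+1. \tag{4}$$

**Step 2: $T_v^3=0$ on $Y$.** Since $Y\to V\times V$ is a submersion, we can move $u$ in any direction $\dot u$ while keeping $\chi$ fixed. Then $\dot v\in\mathfrak h$, and differentiating $T_v^2u=0$ gives
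$$T_v^2\dot u+2T_{\dot v}T_vu=0 .$$
Apply $T_v$. By commutativity, $T_v^3\dot u=-2T_{\dot v}T_v^2u=0$.

**Step 3: the tangent spaces of $X$.** Let $(\chi,u,v)\in Y$, and let $S_v\subseteq V$ be the tangent space of $X$ at $v$. By Lemma 3.2(2) and the two submersion properties, the image of $S_v$ in $\mathfrak m$ is $T_v\mathfrak m$. Therefore $v\times S_v=\chi\times T_v^2\mathfrak m$, and
$$\dim(v\times S_v)=\sigma,\qquad \alpha(v,S_v,S_v)=\omega_\chi(T_v^3\mathfrak m,\mathfrak m)=0. \tag{5}$$
This holds at every $v\in X$. So the differential 2-form $\Omega$ on $V$ given by $\Omega_v=\alpha(v,\cdot,\cdot)$ pulls back to zero on $X$. The same is then true of $d\Omega=3\alpha$. Together with Lemma 3.1, this gives
$$\alpha(S_v,S_v,S_v)=0,\qquad \alpha(S_v,K_v,K_v)=0. \tag{6}$$

**Step 4: the flag.** Fix $v\in X$ and put
$$W_1=S_v\cap K_v,\qquad W_2=S_v+K_v,\qquad W_3=\{w\in V:\alpha(v,S_v,w)=0\}.$$
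By (5), $W_2\subseteq W_3$ and
$$\dim W_1=\dim X-\sigma,\qquad \operatorname{codim}W_2=\rho-\sigma,\qquad\operatorname{codim}W_3=\sigma .$$
So (4) gives $\dim W_1>\rho=\operatorname{codim}W_2+\operatorname{codim}W_3$. Since $W_1$ lies in both $S_v$ and $K_v$, (6) gives $\alpha(W_1,W_2,W_2)=0$.

It remains to prove $\alpha(W_1,W_1,W_3)=0$. Fix $w\in W_3$, and define a 1-form on $X$ by $\theta_{v'}(\xi)=\alpha(v',\xi,w)$. It vanishes at the point $v$, and $d\theta(\xi,\eta)=2\alpha(\xi,\eta,w)$.

The spaces $S_{v'}\cap K_{v'}$ have constant dimension, so they form a subbundle of the tangent bundle of $X$. The form $\theta$ vanishes identically on this subbundle. Extend any two vectors of $W_1$ to local sections $\xi,\eta$ of it. Then
$$2\alpha(\xi,\eta,w)=\xi(\theta(\eta))-\eta(\theta(\xi))-\theta([\xi,\eta])=-\theta([\xi,\eta]),$$
and the right side is zero at $v$. ∎

**Proposition 4.2.** *Suppose that good pairs exist, and that $Z(\chi,u)\ne\mathbb C\chi$ for every good pair. Then $\alpha$ is decomposable.*

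*Proof.* **Step 1: an idempotent.** For a good pair, $h\mapsto T_hu$ is injective. For $v\in Z(\chi,u)$ and $h\in\mathfrak h$, define $v\circ h\in\mathfrak h$ by
$$T_{v\circ h}u=T_vT_hu .$$
By commutativity, $T_{v\circ h}$ and $T_vT_h$ agree on all of $\mathfrak hu$. So $v\mapsto T_v|_{\mathfrak hu}$ identifies $(Z(\chi,u),\circ)$ with a commutative subalgebra of $\operatorname{End}(\mathfrak hu)$, with unit $\chi$. Since the pair is good, this algebra has no nonzero element of square zero. It is therefore isomorphic to $\mathbb C^k$, and $k\ge2$ by hypothesis.

On a dense open set of good pairs, $k$ is constant and these algebras vary holomorphically. By the implicit function theorem, on a product of two small balls we can choose a holomorphic idempotent $p(\chi,u)\in Z(\chi,u)$ different from $0$ and $\chi$.

**Step 2: $p$ is independent of $u$ and splits $\mathfrak h$.** Fix $\chi$, and let $C$ be the commutative algebra generated by the $T_h$. Suppose that $P(u)\in C$ is holomorphic in $u$ and satisfies $P(u)u=0$. We claim that, for every direction $\dot u$,
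$$P\dot u=-\dot Pu,\qquad \dot P^2u=0. \tag{7}$$
The first equation is the derivative of $Pu=0$. Applying $P$ to it gives $P^2\dot u=-\dot PPu=0$, so $P^2=0$. Differentiating this gives $P\dot P=0$. Hence $\dot P^2u=-\dot PP\dot u=0$, as claimed.

First take $P=T_p-T_p^2$. Then $\dot P=(1-2T_p)T_{\dot p}$, so
$$0=\dot P^2u=T_{\dot p}^2(1-4P)u=T_{\dot p}^2u .$$
Since the pair is good, $\dot p=0$. The first equation in (7) now gives $P=0$. Thus $p=p(\chi)$, and $T_p$ is a projection of $\mathfrak m$.

Next fix $h\in\mathfrak h$, put $h'(u)=p\circ h$, and take $P=T_{h'}-T_pT_h$. Now $\dot P=T_{\dot h'}$. As before, (7) gives $\dot h'=0$ and then $P=0$. So $T_pT_h=T_{h'}$ on all of $\mathfrak m$.

Put $p_1=p$, $p_2=\chi-p$ and $\mathfrak m_i=T_{p_i}\mathfrak m$, and let
$$\mathfrak h_1=\{h\in\mathfrak h:T_h\mathfrak m_2=0\},\qquad \mathfrak h_2=\{h\in\mathfrak h:T_h\mathfrak m_1=0\}.$$
The decomposition $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2$ is $\omega_\chi$-orthogonal and is preserved by every $T_h$. The preceding paragraph and the injectivity of $h\mapsto T_h$ give $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$. Put $n_i=\dim\mathfrak h_i+\dim\mathfrak m_i$, so that $n_1+n_2=n$. All these dimensions are ranks of projections that vary holomorphically with $\chi$, so they are constant.

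**Step 3: the map $\chi\mapsto p_i(\chi)$ has rank $n_i$.** Let $J_i\in\operatorname{End}V$ be its derivative. The space $K_{p_1}$ is the preimage of $\mathfrak m_2$ in $V$. For $a\in K_{p_1}$, Lemma 3.2(2) gives $J_1a\in\mathfrak h$. Since $\operatorname{rk}p_1=\dim\mathfrak m_1$ is constant, Lemma 3.1 gives
$$\omega_\chi(T_{J_1a}\mathfrak m_2,\mathfrak m_2)=\alpha(J_1a,K_{p_1},K_{p_1})=0 .$$
As $\mathfrak m_2$ is symplectic and invariant, $J_1a\in\mathfrak h_1$. Therefore
$$\dim\ker J_1\ge\dim K_{p_1}-\dim\mathfrak h_1=n_2 .$$
So $\operatorname{rk}J_1\le n_1$, and by symmetry $\operatorname{rk}J_2\le n_2$. Since $J_1+J_2=1$, both are equalities.

**Step 4: the decomposition.** By the constant rank theorem, after shrinking the domain, the image of $p_i$ is a submanifold $X_i\subset V$ of dimension $n_i$. The map $(p_1,p_2)$ to the Cartesian product of $X_1$ and $X_2$ is an immersion, because $p_1+p_2=\chi$. Its source and target both have dimension $n$. So its image contains a product of nonempty open sets $X_i'\subseteq X_i$.

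Let $V_i\ne0$ be the span of $X_i'$. Since $p_1(\chi)\times p_2(\chi)=0$, we have $\alpha(V_1,V_2,V)=0$. The sum $V_1+V_2$ contains an open set of vectors $\chi$, so it equals $V$. Finally, let $v\in V_1\cap V_2$. Then $v\times V=0$, so $v\in\mathfrak h$ and $T_v=0$. Since good pairs exist, $v=0$. ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem A.** The zero form has the compressing flag $W_1=W_2=W_3=V$, so let $\alpha\ne0$. If every pair is bad, Proposition 4.1 applies. A good pair has $u\ne0$ in $\mathfrak m$, so if some good pair has $Z(\chi,u)=\mathbb C\chi$, Proposition 3.3 applies. In the remaining case Proposition 4.2 applies.

Now suppose that $\alpha$ has a compressing flag, and choose a basis adapted to it. Give the basis vectors in $W_1$, $W_2\setminus W_1$, $W_3\setminus W_2$ and $V\setminus W_3$ the weights $w_i=-1,0,1,2$ respectively. The flag conditions say that
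$$\sum_iw_i<0,\qquad\text{and}\qquad w_i+w_j+w_k\ge0\ \text{ whenever }\alpha_{ijk}\ne0. \tag{8}$$
Put $w_i'=nw_i-\sum_jw_j$. Then $g_t=\operatorname{diag}(t^{w_i'})$ lies in $SL(V)$, and $g_t^*\alpha\to0$ as $t\to0$. So $\alpha$ is unstable. ∎

**Proof of Theorem B.** The radical $\{v:v\times V=0\}$ is zero, since otherwise it would be the term $W_1$ of a compressing flag with $W_2=W_3=V$.

(a)⇒(b). The identity $\alpha(Mu,v,w)=\alpha(u,Nv,w)$ says that $M^t\Delta=\Delta N$. Hence $\Delta Nx=0$ in $A_\alpha^n$. Exactness of (3) shows that $N$ is scalar. Then $M=N$, because the radical is zero.

(b)⇒(c). The projection onto a direct summand satisfies the identity with $M=N$.

(c)⇒(a). This is Theorem A.

(a)⇒(d). Since the radical is zero, $H_\alpha$ is generated by $V$. Its quadratic relations are those of the quadratic dual $A_\alpha^!$, so $A_\alpha^!$ maps onto $H_\alpha$. By Lemma 2.1, $A_\alpha^!$ is Koszul with Hilbert series $1+nt+nt^2+t^3$. So the map is an isomorphism.

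(d)⇒(e). Koszul algebras are quadratic.

(e)⇒(c). Here $H_\alpha=A_\alpha^!$. Let $R$ be the space of relations of $A_\alpha$. Then $(R\otimes V^*)\cap(V^*\otimes R)$, which is dual to $(A^!_\alpha)_3$, is one-dimensional. A decomposition $\alpha=\alpha_1+\alpha_2$ would give two independent elements of this space.

For the last assertion, write $\alpha$ as a direct sum of indecomposable forms $\alpha_1,\dots,\alpha_s$. A compressing flag for one summand would give one for $\alpha$, by adding the other summands to $W_2$ and $W_3$. So each $\alpha_i$ is Calabi–Yau by Theorem A. The presentation shows that $A_\alpha$ is the free product of the $A_{\alpha_i}$. In positive homological degrees, $\operatorname{Tor}(\mathbb C,\mathbb C)$ of a free product of connected graded algebras is the direct sum of those of the factors. The remaining claims follow from the resolutions (3). ∎

**Proof of Theorem C.** Let $G$ be the group. Choose a Hermitian metric on $V$ invariant under a maximal compact subgroup of $G$. By Schur's lemma there is $c>0$ such that, in every orthonormal basis,
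$$\sum_{j,k}|\alpha_{ijk}|^2=c\quad\text{for all }i. \tag{9}$$
If there were a compressing flag, we could choose an orthonormal basis adapted to it. Then (8) would give
$$0\le\sum_{i,j,k}|\alpha_{ijk}|^2(w_i+w_j+w_k)=3c\sum_iw_i<0 .$$
So there is no compressing flag. In particular the radical is zero.

Let $p,q$ be the projections belonging to two decompositions of $\alpha$. Each can be moved freely between the three arguments of $\alpha$. Thus
$$\alpha(pqu,v,w)=\alpha(u,pv,qw)=\alpha(qpu,v,w),$$
and so $pq=qp$. A commuting set of projections of $V$ is finite. The connected group $G$ permutes these projections by conjugation, so it fixes each of them. By irreducibility, $\alpha$ is indecomposable. Theorem A now shows that it is Calabi–Yau.

The Cartan form of a simple Lie algebra is a nonzero invariant form on the adjoint representation, which is irreducible. ∎

## 6. Undecidability

We use the undecidability of matrix mortality. It is due to Paterson [Pa], and the following bound is due to Halava, Harju and Hirvensalo [HHH]:

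*No algorithm decides, given seven integer $3\times3$ matrices $M_1,\dots,M_7$, whether some finite product of them (with repetitions allowed) is zero.*

**Proof of Theorem D.** Let $M_1,\dots,M_7$ be given. Let $Q=\operatorname{Mat}_3(\mathbb C)$, with its standard basis and identity matrix $I$. Define $\mathfrak b$ by the 24 generators $x_1,\dots,x_7$, $z_0,\dots,z_7$ and the basis vectors $q$ of $Q$, and by the relations
$$[x_i,z_j]=0,\qquad [x_i,q]=[z_i,M_iq],\qquad [z_0,I]=0 .$$
Here $1\le i\le7$ and $0\le j\le7$, and $M_iq$ and $I$ are linear combinations of the generators $q$. There are $56+63+1=120$ relations. The associated split form $\alpha_0$ has integer coefficients and $24+120=144$ variables. We show that it is Calabi–Yau exactly when no product of the $M_i$ vanishes.

Let $\mathfrak p$ be the direct product of the free Lie algebras on the $x_i$ and on the $z_j$. It is a retract of $\mathfrak b$. So $B=U(\mathfrak b)$ is a free left module over
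$$P=U(\mathfrak p)=\mathbb C\langle x_1,\dots,x_7\rangle\otimes\mathbb C\langle z_0,\dots,z_7\rangle .$$

**Step 1: $\mathfrak b$ is one-ended.** Each factor $\mathfrak f$ of $\mathfrak p$ has $H^0(\mathfrak f,U(\mathfrak f))=0$. By the Künneth formula, $\mathfrak p$ is one-ended. By (R), it suffices to consider a cocycle $D$ vanishing on $\mathfrak p$. It satisfies
$$x_iD(q)=z_iD(M_iq)\qquad(q\in Q).$$
Fix a left $P$-basis of $B$, and define the $x$-degree of an element as the largest $x$-degree of its coordinates. If $D|_Q\ne0$, choose $q$ so that $D(q)$ is nonzero of maximal $x$-degree. Then the left side has larger $x$-degree than the right side, a contradiction. So $D=0$.

By Lemma 2.3, $\alpha_0$ is Calabi–Yau exactly when $\Phi$ is injective.

**Step 2: reduction to a matrix over $P$.** Separate the generators $x_i,z_j$ from those in $Q$, and the relations $[x_i,z_j]$ from the others. This makes $\Phi$ block triangular. The first diagonal block $\Phi'$ is the map in (1) for $\mathfrak p$. It is injective, since $\sum_jz_jb_{ij}=0$ in a free $P$-module forces all $b_{ij}=0$. Up to sign, the second diagonal block is the matrix $\psi$ over $P$ with columns
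$$g_{i,q}=q\otimes x_i-M_iq\otimes z_i,\qquad g_0=I\otimes z_0\qquad\text{in }Q\otimes P .$$
If $\psi$ is injective over $P$, it is injective over $B$, and so is $\Phi$.

Conversely, suppose that $\psi(b)=0$ with $b\ne0$. Then $\Phi(0,b)$ has no $Q$-component and is killed by the next map in (1). The sequence (1) for $\mathfrak p$ stays exact after applying $-\otimes_PB$. So $\Phi(0,b)=\Phi'(b')$ for some $b'$, and $(-b',b)$ is a nonzero element of $\ker\Phi$.

**Step 3: the kernel of $\psi$.** Let $w$ run over the monomials of $P$. The terms of highest $x$-degree of the elements $g_{i,q}w$ are the $q\otimes x_iw$. These list each basis monomial of $Q\otimes P$ of positive $x$-degree exactly once. So the $g_{i,q}w$ are linearly independent, and the quotient of $Q\otimes P$ by their span is $Q\otimes\mathbb C\langle z_0,\dots,z_7\rangle$.

Let $w'$ be a word in the $z_j$. In this quotient, the element $g_0\,x_{i_1}\cdots x_{i_d}\,w'$ reduces to
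$$M_{i_d}\cdots M_{i_1}\ \otimes\ z_{i_d}\cdots z_{i_1}z_0\,w' .$$
Distinct choices of $(i_1,\dots,i_d;w')$ give distinct words, as one sees by locating the first $z_0$. So these classes are linearly independent exactly when every product $M_{i_d}\cdots M_{i_1}$ is nonzero. Thus $\psi$ is injective exactly when no product vanishes. This proves undecidability.

Finally, the vanishing of a fixed complex polynomial at a rational point is equivalent to the vanishing of finitely many fixed rational polynomials. So membership of rational points in a fixed constructible set is decidable. The set of Calabi–Yau forms is therefore not constructible. ∎

## 7. Remarks

1. **Theorem B gives a dense Zariski open set of Calabi–Yau forms for every $n\ge7$.** Direct sums of the volume form on $\mathbb C^3$, the $G_2$-form on $\mathbb C^7$ and the Cartan form of $\mathfrak{sl}_3$ exist in every dimension $n\ge6$. After rescaling the summands they satisfy (9). The computation following (9), together with the Hilbert–Mumford criterion, shows that they are semistable. So the open semistable locus is nonempty. The forms with summands of dimensions $a$ and $b$ have codimension at least $ab(n-6)/2$, which is positive for $n\ge7$.

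2. **Other fields.** Exactness of (3) is unaffected by field extension. By the Lefschetz principle, Theorems A and B hold over every field of characteristic zero, with decompositions and flags taken over the algebraic closure. In particular, a closed connected oriented 3-manifold has Koszul rational cohomology whenever its triple cup product is semistable and indecomposable over $\mathbb C$.

3. **A compressing flag does not rule out the Calabi–Yau property.** The form $x_5\wedge(x_1\wedge x_3+x_2\wedge x_4)$ is Calabi–Yau [DT]. It has the compressing flag $\langle e_1,e_2\rangle\subset\langle e_1,\dots,e_4\rangle\subset V$.
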